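\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A $c$-theorem for the Migdal--Kadanoff renormalization group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Migdal--Kadanoff renormalization group is
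irreversible.  For every spin space and every symmetric pair
interaction, in every dimension, the recursion is a gradient descent for
an explicit function $c$ that decreases strictly away from fixed points.
Limit cycles and chaotic attractors are therefore impossible.  Each
trajectory converges to a single fixed point if the spin space is
finite.  The same holds for smooth invariant interactions on compact Lie
groups in dimension at most two.  In dimension two, the nonzero values
of $c$ at reflection positive fixed points have a positive lower bound
that does not depend on the symmetry group.  Above dimension two, the
critical trajectory of the XY model converges to a nontrivial fixed
point.  The proofs combine H\"older's inequality for functions with
H\"older's inequality for operators, and use a gradient inequality of
\L{}ojasiewicz--Simon type that remains valid where Boltzmann weights
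vanish.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The recursions of Migdal \cite{Migdal} and Kadanoff \cite{Kadanoff} have
been a standard form of real-space renormalization since the 1970s.
They approximate spin systems and gauge theories on cubic lattices, and
they are exact on diamond hierarchical lattices \cite{BO,KG}.  One step
joins $b$ bonds in series and then joins $n$ such chains in parallel.
Here $b,n\geq2$ are integers, and a spin system of dimension $d$ has
$n=b^{d-1}$.  If $K(x,y)$ is the Boltzmann weight of a bond between
spins $x$ and $y$, the new weight is
\[
  \RR K=\text{const}\cdot\big(K^{*b}\big)^n,
\]
where $K^{*b}$ is a power of an integral operator and the $n$th power is
taken pointwise.

The usual picture of phases and universality classes assumes that
renormalization trajectories end at fixed points.  Wilson \cite{Wilson}
pointed out that they could end on limit cycles instead.  Morozov and
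Niemi \cite{MN} asked for either examples of chaotic flows or theorems
that forbid them.  The concern is a real one for hierarchical lattices,
since recursions with frustrated cells are known to be chaotic
\cite{MBK}.  Section~\ref{s:questions} reviews this literature.

This paper answers the question for the Migdal--Kadanoff recursions.  A
\emph{weight} is any nonzero, bounded, symmetric, nonnegative kernel on
a probability space (Definition~\ref{d:weight}).  Antiferromagnetic
couplings, external fields and hard constraints are all allowed, and the
number of couplings may be infinite.  Write $K_t=\RR^tK$ and
\begin{equation}\label{eq:c}
  c(K)=\log\frac{\|K\|_{1+1/n}^{\,b+1}}{\operatorname{tr}K^{*(b+1)}}.
\end{equation}
Limits of weights are uniform unless another topology is named.

\begin{theorem}\label{t:c}
For every weight $K$ and every $t\geq1$, we have
$c(K_{t+1})\leq c(K_t)$, with equality only if $K_t$ is a fixed point.
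Every accumulation point of a trajectory is a fixed point.  In
particular, $\RR$ has no cycle of length greater than one, and it has
zero topological entropy on every compact invariant set.
\end{theorem}

Moreover, $\RR$ is a gradient step for $c$, and its linearization at a
positive fixed point has only real nonnegative eigenvalues
(Propositions~\ref{p:gradient} and~\ref{p:real}).  A decreasing function
does not stop a trajectory from wandering along a continuum of fixed
points.  The second result excludes this too.

\begin{theorem}\label{t:conv}
The trajectory of $K$ converges to a fixed point, and
$\sum_t\|K_{t+1}-K_t\|_\infty<\infty$, in each of the following cases.
\begin{enumerate}
\item The spin space is finite.
\item $K$ is an invariant weight on a compact group, and its trajectory
has an accumulation point.
\item $n\leq b$, and $K$ is a positive invariant weight of class $C^2$
on a compact Lie group.
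\end{enumerate}
\end{theorem}

The case $n=b$ describes two-dimensional spin systems and
four-dimensional gauge theories.  Here $c$ behaves like the central
charge in Zamolodchikov's $c$-theorem \cite{Zam}.  It is additive over
independent systems, it vanishes at the trivial fixed points, and it has
a gap above zero.

\begin{theorem}\label{t:gap}
Let $n=b$.  There is $c_0>0$, depending only on $b$, with the following
property.  Every positive semidefinite invariant weight $f$ on a compact
group has $c(f)\geq0$.  If $c(f)<c_0$, then its trajectory converges in
$L^{1+1/b}$ to a multiple of the indicator function of an open subgroup.
Thus a positive semidefinite invariant fixed point is either such a
multiple, with $c=0$, or has $c\geq c_0$.
\end{theorem}

For continuous spins with $n>b$, a trajectory can leave every compact
set by concentrating.  In the XY model, $c$ itself prevents this at the
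critical temperature.

\begin{theorem}\label{t:xy}
Let $n>b$, and consider the weights $e^{\beta\cos\theta}$ on the circle,
for $\beta\geq0$.  Each trajectory either converges to a fixed point or,
after scaling to unit mass, converges weakly to the point mass at~$0$.
There is $\beta_c\in(0,\infty)$ such that the limit is the constant
weight exactly when $\beta<\beta_c$.  At $\beta=\beta_c$, the trajectory
converges to a nonconstant real-analytic fixed point.
\end{theorem}

The main observation is that $\RR$ is a nonlinear power iteration for
the ratio of two norms of $K$: a Schatten norm of the operator and a
Lebesgue norm of its kernel.  On a group this is the quotient in the
Hausdorff--Young inequality.  That power iterations improve such ratios
is a known principle of numerical analysis \cite{Boyd,JNRS}.  The
passage from monotonicity to convergence follows \L{}ojasiewicz
\cite{Loj} and Simon \cite{Simon}.

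Section~\ref{s:example} presents the argument in an example, and
Section~\ref{s:setup} gives the definitions.  The function $c$ is
studied in Section~\ref{s:cfunction} and the gradient inequality in
Section~\ref{s:loj}.  The four theorems are proved in
Section~\ref{s:main}.  Section~\ref{s:ex} computes some values of $c$
and describes what the method leaves open.

\section{An illustrative example}\label{s:example}

Take $b=n=2$ and spins in $\ZZ/4\ZZ$.  Give weights $f=(1,x,y,x)$ to the
spin differences $0,1,2,3$.  The recursion is
\begin{equation}\label{eq:z4}
  x'=\Big(\frac{2x(1+y)}{1+2x^2+y^2}\Big)^2,\qquad
  y'=\Big(\frac{2(y+x^2)}{1+2x^2+y^2}\Big)^2.
\end{equation}
After one step the Fourier coefficients of $f$ are nonnegative, which
means that $y\leq1$ and $2x\leq1+y$.

\begin{claim}\label{cl:z4}
In this region, the function
\[
  c(x,y)=2\log\big(1+2x^{3/2}+y^{3/2}\big)
         -\log\big(1+6x^2+3y^2+6x^2y\big)
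\]
decreases strictly under \eqref{eq:z4}, except at fixed points.
\end{claim}

To see why, scale $f$ and its image $f'$ to have $L^{3/2}$ norm one.
Among all functions of that norm, the one with the largest inner product
with $f*f$ is proportional to $(f*f)^2$, so it is $f'$.  Hence
\[
  \sum_k\hat f(k)^3=\ip f{f*f}\leq\ip{f'}{f*f}
  =\sum_k\hat{f'}(k)\hat f(k)^2
  \leq\Big(\sum_k\hat{f'}(k)^3\Big)^{1/3}
      \Big(\sum_k\hat f(k)^3\Big)^{2/3}.
\]
The first inequality is strict unless $f'=f$.  Since
$c=-\log\sum_k\hat f(k)^3$, the claim follows.  The parallel step uses
H\"older's inequality in spin space, and the series step uses it in
Fourier space.

Claim~\ref{cl:z4} does not yet give convergence.  The usual tool for
that is \L{}ojasiewicz's inequality, but $c$ is not analytic on the axes.
Fixed points do lie there: the line $x=0$ carries a critical Ising
model.  We will therefore differentiate $c$ in the variables
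$\sqrt x,\sqrt y$, in which it is analytic, and estimate the lengths of
steps in the variables $x,y$.

\section{Weights and recursions}\label{s:setup}

Fix integers $b,n\geq2$ and the conjugate exponents
\[
  p=1+1/n,\qquad q=n+1.
\]

\subsection{General spin spaces}

\begin{definition}\label{d:weight}
A \emph{spin space} is a probability space $(X,\mu)$.  If $X$ is finite,
we assume that every point has positive mass.
\begin{enumerate}
\item A \emph{kernel} is a real function in $L^\infty(\mu\otimes\mu)$.
Integrals, norms $\|\cdot\|_r$ and the inner product $\ip\cdot\cdot$ of
kernels refer to $\mu\otimes\mu$.  Kernels are composed by
$(A*B)(x,y)=\int A(x,z)B(z,y)\,d\mu(z)$.
\item A \emph{weight} is a nonzero kernel with $K(x,y)=K(y,x)\geq0$.  It
is \emph{normalized} if $\|K\|_p=1$.
\item The \emph{Migdal--Kadanoff map} is
$\RR K=\big(K^{*b}/\|K^{*b}\|_q\big)^n$.
\end{enumerate}
\end{definition}

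A weight defines a nonzero self-adjoint Hilbert--Schmidt operator on
$L^2(\mu)$, so $K^{*b}\neq0$.  Since $np=q$, the weight $\RR K$ is
normalized.  If $\lambda_j$ are the eigenvalues of $K$, set
\[
  Z(K)=\ip K{K^{*b}}=\operatorname{tr}K^{*(b+1)}=\sum_j\lambda_j^{b+1}.
\]
This is the partition function of a ring of $b+1$ bonds.

\begin{definition}
A weight is \emph{admissible} if $b$ is odd or if its operator is
positive semidefinite.
\end{definition}

For an admissible weight, $Z(K)=\sum_j|\lambda_j|^{b+1}>0$, so $c(K)$ is
defined.  Neither $\RR K$ nor $c(K)$ changes when $K$ is multiplied by a
positive number.  Both depend continuously on $K$, and the normalized
admissible weights form a closed set.  Positive semidefinite weights are
also called \emph{reflection positive}.

\begin{lemma}\label{l:adm}
For every weight $K$, the weight $\RR K$ is admissible.
\end{lemma}
\begin{proof}
Suppose that $b$ is even, and let $A=K^{*(b/2)}$.  Then
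\[
  K^{*b}(x,y)^n=\int_{X^n}\prod_{i=1}^nA(x,z_i)\prod_{i=1}^nA(y,z_i)\,
  d\mu^{\otimes n}(z),
\]
which is a Gram kernel and hence positive semidefinite.
\end{proof}

\subsection{Invariant weights}

\begin{definition}
Let $G$ be a compact group with Haar probability measure.  An
\emph{invariant weight} is a weight on $X=G$ of the form
$K(x,y)=f(x^{-1}y)$.  We identify $K$ with $f$, which satisfies
$f(x^{-1})=f(x)$.
\end{definition}

Composition is then convolution, the norms of $K$ and $f$ agree, and
$Z(f)=f^{*(b+1)}(1)$, where $1$ is the identity of $G$.  The weight
$f_t=\RR^tf$ is invariant, and it is continuous for $t\geq1$.

\begin{remark}
Models on homogeneous spaces, such as $O(N)$ models, are included as
bi-invariant functions on $G$.  The recursion for a gauge theory of
dimension $d$ with scale factor $\ell$ is the case of class functions,
with $b=\ell^2$ and $n=\ell^{d-2}$.
\end{remark}

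\section{Questions related to irreversibility}\label{s:questions}

The following questions have been asked of renormalization groups in
general.  The first goes back to Wilson \cite{Wilson} and is the subject
of \cite{MN}.

\begin{question}\label{q:chaos}
Can a trajectory approach a limit cycle or a chaotic attractor?
\end{question}

The second comes from work of Wallace and Zia \cite{WZ} and
Zamolodchikov \cite{Zam}.  Its two parts are often called the weak and
strong $c$-theorems.

\begin{question}\label{q:c}
Is there a function of the couplings that decreases along trajectories
and is stationary only at fixed points?  Is the flow its gradient?
\end{question}

Zamolodchikov constructed a decreasing function for unitary
two-dimensional field theories.  His argument uses the stress tensor,
which a lattice recursion does not provide.  Gradient formulas are known
for the local potential approximation \cite{HKLM,Zumbach}, and
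information-theoretic monotone quantities have been proposed for other
coarse-graining schemes \cite{Apenko,BenyOsborne}.

For Migdal--Kadanoff recursions, the rigorous results that we know
concern particular models.  The Ising model, with or without a field,
was analyzed by Bleher and \v{Z}alys \cite{BZ} and by Bleher, Lyubich and
Roeder \cite{BLR}.  Potts models give rational maps in few variables
\cite{DDI,DM}.  Ito \cite{Ito} and M\"uller and Schiemann \cite{MS}
proved convergence to the constant weight when $n=b$, for suitable class
functions on connected groups such as $U(N)$ and $SU(N)$.  Case~3 of
Theorem~\ref{t:conv} overlaps with their results, which also identify
the limit.  In that setting, ours adds disconnected groups and weights
that need not be class functions.

On the other side, cycles and chaos occur for frustrated hierarchical
cells \cite{MBK}, with consequences for the free energy that are studied
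in \cite{DEE}.  They also occur for complex weights \cite{DDI} and for
chiral interactions, where $K$ is not symmetric \cite{Huse}.  To our
knowledge, both questions were open for the Migdal--Kadanoff map with
general symmetric weights, even on finite spin spaces.  For this map,
Theorem~\ref{t:c} answers Question~\ref{q:chaos} negatively.  Together
with Proposition~\ref{p:gradient}, it answers both parts of
Question~\ref{q:c} positively.

\section{A $c$-function for Migdal--Kadanoff recursions}
\label{s:cfunction}

\subsection{Descent}

We use H\"older's inequality for Schatten norms \cite{TraceIdeals}.  If
compact self-adjoint operators $A,B$ have eigenvalues $\alpha_j,\beta_j$,
and $1/r+1/s=1$, then
\[
  |\operatorname{tr}(AB)|\leq
  \Big(\sum_j|\alpha_j|^r\Big)^{1/r}\Big(\sum_j|\beta_j|^s\Big)^{1/s}
\]
whenever the right side is finite.

\begin{proposition}\label{p:descent}
Let $K=u^n$ be a normalized admissible weight, and write $\RR K=v^n$,
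with $u,v\geq0$.  Then
\begin{equation}\label{eq:descent}
  c(K)-c(\RR K)\ \geq\ \frac{b+1}{n+1}\int(u^n-v^n)(u-v).
\end{equation}
The right side is positive unless $\RR K=K$.
\end{proposition}
\begin{proof}
Let $M=K^{*b}$ and $a=\|M\|_q$, so that $v=M/a$ and
$\int u^q=\int v^q=1$.  Write $Z=Z(K)$ and $Z'=Z(\RR K)$.  Both $K$ and
$\RR K$ are admissible.  The Schatten inequality with $r=b+1$ therefore
gives
\[
  a=\ip{v^n}M=\operatorname{tr}(\RR K*K^{*b})
  \leq (Z')^{1/(b+1)}Z^{b/(b+1)}.
\]
Consequently
\[
  c(K)-c(\RR K)=\log\frac{Z'}Z\geq(b+1)\log\frac aZ
  \geq(b+1)\Big(1-\frac Za\Big).
\]
Since $Z/a=\int u^nv$, we have
\[
  q\Big(1-\frac Za\Big)=\int\big(nu^{n+1}-(n+1)u^nv+v^{n+1}\big)
  =\int(u-v)^2\sum_{j=0}^{n-1}(j+1)u^jv^{n-1-j}.
\]
Replacing each coefficient $j+1$ by $1$ yields \eqref{eq:descent}.
\end{proof}

\subsection{The gradient formula}

For a symmetric kernel $u$, not necessarily nonnegative, let
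$m(u)=\int u^q$ and $z(u)=\ip{u^n}{(u^n)^{*b}}$.  These are continuous
polynomials in $u$.  Where both are positive, define the real-analytic
maps
\begin{equation}\label{eq:FE}
  F(u)=\frac{b+1}p\log m(u)-\log z(u),\qquad
  E(u)=u-\frac{m(u)}{z(u)}\,(u^n)^{*b}.
\end{equation}
If $u\geq0$ and $u^n$ is admissible, then $F(u)=c(u^n)$.

\begin{proposition}\label{p:gradient}
The derivative of $F$ is
\begin{equation}\label{eq:DF}
  DF(u)h=\frac{n(b+1)}{m(u)}\int u^{n-1}E(u)\,h.
\end{equation}
For $u$ and $v$ as in Proposition~\ref{p:descent},
\begin{equation}\label{eq:step}
  u-E(u)=\frac v{\ip{u^n}v}.
\end{equation}
Thus, up to normalization, $\RR$ is one step of gradient descent for $c$
in the metric $n(b+1)\int u^{n-1}h^2$.
\end{proposition}
\begin{proof}
We have $Dm(u)h=q\int u^nh$.  By cyclicity of the trace,
$Dz(u)h=(b+1)\ip{nu^{n-1}h}{(u^n)^{*b}}$.  Since $q/p=n$, this gives
\eqref{eq:DF}.  For \eqref{eq:step}, note that $m(u)=1$,
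$(u^n)^{*b}=av$ and $z(u)=a\ip{u^n}v$.
\end{proof}

\begin{proposition}\label{p:real}
Let $K=u^n$ be a fixed point that is bounded away from zero.  On the
tangent space to the normalized weights, $D\RR(K)$ is symmetric and
nonnegative for the inner product $(h,h')=\int u^{1-n}hh'$.  Its
eigenvalues are therefore real and nonnegative.
\end{proposition}
\begin{proof}
Let $a=\|K^{*b}\|_q$.  The derivative of $A\mapsto(A^{*b}/a)^n$ at $K$ is
\[
  Lh=\frac na\,u^{n-1}Qh,\qquad\text{where}\quad
  Qh=\sum_{i+j=b-1}K^{*i}*h*K^{*j}
\]
and factors $K^{*0}$ are omitted.  In an orthonormal eigenbasis of $K$,
the map $Q$ multiplies the matrix entry $h_{kl}$ by the divided
difference of $s\mapsto s^b$ at $\lambda_k,\lambda_l$.  This number is
nonnegative because $K$ is admissible.  Hence
$(h,Lh')=\frac na\ip h{Qh'}$ is symmetric and nonnegative.  The tangent
space is $\{h:(h,K)=0\}$.  It is preserved by $L$ because $LK=nbK$, so
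normalization has no first-order effect there and $D\RR(K)=L$ on it.
\end{proof}

\section{A gradient inequality}\label{s:loj}

\L{}ojasiewicz's inequality \cite{Loj} states that if $\varphi$ is real
analytic near $0\in\bR^k$, then
$|\varphi(w)-\varphi(0)|^\gamma\leq C|\nabla\varphi(w)|$ near $0$, for
some $C$ and some $\gamma\in[\frac12,1)$.  The metric in
Proposition~\ref{p:gradient} degenerates where $u$ vanishes, so the
Hessian of $F$ need not be a Fredholm operator.  The following form of
Simon's reduction \cite{Simon} puts the Fredholm condition on $E$
instead.  From now on, $C$ denotes constants whose value may change.

\begin{lemma}\label{l:loj}
Let $\BB$ be a Banach space.  Let $F$ and $E$ be real-analytic maps from
a neighborhood of $u_*\in\BB$ to $\bR$ and to $\BB$, respectively.
Assume that $E(u_*)=0$, that $I-DE(u_*)$ is compact, and that
$\|DF(u)\|\leq C\|E(u)\|$ near $u_*$.  Then there is
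$\gamma\in[\frac12,1)$ such that, near $u_*$,
\[
  |F(u)-F(u_*)|^\gamma\leq C\|E(u)\|.
\]
\end{lemma}
\begin{proof}
The operator $DE(u_*)$ is Fredholm of index zero.  So there is a
finite-rank operator $P$ for which $DE(u_*)+P$ is invertible.  By the
inverse function theorem, $u\mapsto E(u)+P(u-u_*)$ has a real-analytic
local inverse $\psi$ with $\psi(0)=u_*$.

Given $u$ near $u_*$, let $w=P(u-u_*)$ and $\bar u=\psi(w)$.  Since
$u=\psi(E(u)+w)$, we have $\|u-\bar u\|\leq C\|E(u)\|$.  On the segment
from $u$ to $\bar u$, both $\|E\|$ and $\|DF\|$ are then at most
$C\|E(u)\|$.  Hence
\[
  |F(u)-F(\bar u)|\leq C\|E(u)\|^2.
\]
Let $\varphi$ be the restriction of $F\circ\psi$ to the
finite-dimensional range of $P$.  Then
\[
  |F(\bar u)-F(u_*)|^\gamma=|\varphi(w)-\varphi(0)|^\gamma
  \leq C|\nabla\varphi(w)|\leq C\|DF(\bar u)\|\leq C\|E(u)\|.
\]
The two estimates give the result, because $2\gamma\geq1$.
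\end{proof}

If $X$ is finite, let $\BB$ be the space of symmetric kernels.  If $X=G$
is a compact group, let $\BB$ be the space of continuous functions with
$f(x^{-1})=f(x)$.  Use the uniform norm in both cases.

\begin{lemma}\label{l:applies}
Let $K_*\in\BB$ be a fixed point of $\RR$.  The maps \eqref{eq:FE}
satisfy the hypotheses of Lemma~\ref{l:loj} at $u_*=K_*^{1/n}$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:step} gives $E(u_*)=0$, and \eqref{eq:DF} gives the
bound on $DF$.  The operator $I-DE(u_*)$ is the sum of an operator of
rank at most one and a multiple of
\[
  h\mapsto\sum_{i+j=b-1}K_*^{*i}*(u_*^{n-1}h)*K_*^{*j}.
\]
Compactness is automatic if $X$ is finite.  On a group, each term
contains a convolution with $K_*$, since $b\geq2$.  Convolution on either
side with a continuous function is compact on $C(G)$, by the
Arzel\`a--Ascoli theorem.
\end{proof}

\section{Main results: irreversibility and convergence}\label{s:main}

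\subsection{Irreversibility}

\begin{proof}[Proof of Theorem~\ref{t:c}]
The first assertion follows from Lemma~\ref{l:adm} and
Proposition~\ref{p:descent}.  Suppose that $K_{t_j}\to K_*$ with
$t_j\to\infty$.  Then $K_*$ is normalized and admissible, and the
monotone sequence $c(K_t)$ tends to $c(K_*)$.  Since
$K_{t_j+1}\to\RR K_*$, it also tends to $c(\RR K_*)$.  By
Proposition~\ref{p:descent}, $\RR K_*=K_*$.

In particular, every recurrent point is fixed.  By Poincar\'e recurrence,
every invariant probability measure on a compact invariant set is
carried by fixed points, and so has entropy zero.  The topological
entropy is the supremum of these entropies, by the variational
principle.
\end{proof}

\subsection{Convergence}

The next proof follows a standard scheme for descent methods \cite{AMA},
which Uschmajew \cite{Uschmajew} applied to power iterations.  The
additional point here is the passage from \eqref{eq:L2} to
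\eqref{eq:sup}, which removes the degeneracy of the metric by waiting
one step.

\begin{proposition}\label{p:conv}
If a trajectory in $\BB$ has an accumulation point $K_*$, then it
converges to $K_*$ and has finite length.
\end{proposition}
\begin{proof}
By Theorem~\ref{t:c}, $K_*$ is fixed.  For $t\geq1$, let
\[
  u_t=K_t^{1/n},\qquad e_t=c(K_t)-c(K_*),\qquad s_t=\sqrt{e_t-e_{t+1}}.
\]
The numbers $e_t$ decrease to zero.  Fix a small $\rho>0$, and consider
any $t\geq1$ with $\|K_t-K_*\|_\infty<\rho$.  By continuity, if $\rho$ is
small enough then $e_t\leq1$ and $u_t,u_{t+1},u_{t+2}$ all lie in any
prescribed neighborhood of $K_*^{1/n}$.  The constants below do not
depend on $t$.

For $u,v\geq0$ we have $(u^n-v^n)^2\leq n\max(u,v)^{n-1}(u^n-v^n)(u-v)$.
So \eqref{eq:descent} gives
\begin{equation}\label{eq:L2}
  \|K_{t+1}-K_t\|_2\leq Cs_t.
\end{equation}
Next,
\[
  K_{t+1}^{*b}-K_t^{*b}
  =\sum_{i+j=b-1}K_{t+1}^{*i}*(K_{t+1}-K_t)*K_t^{*j}
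\]
has uniform norm at most $Cs_t$.  For finite $X$, this holds because all
norms are equivalent.  On a group, it holds because convolution with a
bounded function maps $L^2$ to $L^\infty$.  The normalizing constants
$\|K_t^{*b}\|_q$ and $\|K_{t+1}^{*b}\|_q$ are bounded below and differ by
at most $Cs_t$.  Therefore
\begin{equation}\label{eq:sup}
  \|u_{t+2}-u_{t+1}\|_\infty\leq Cs_t
  \qquad\text{and}\qquad
  \|K_{t+2}-K_{t+1}\|_\infty\leq Cs_t.
\end{equation}

Since $\ip{K_{t+1}}{u_{t+1}}=1$, the number $\ip{K_{t+1}}{u_{t+2}}$ is
within $Cs_t$ of $1$, and it is at least $\frac12$ for small $\rho$.
Now \eqref{eq:step} and \eqref{eq:sup} give
$\|E(u_{t+1})\|_\infty\leq Cs_t$.  By Lemmas~\ref{l:loj}
and~\ref{l:applies}, $e_{t+1}^\gamma\leq Cs_t$, and hence
$e_t^\gamma\leq e_{t+1}^\gamma+s_t^{2\gamma}\leq Cs_t$.  If $e_t>0$,
concavity yields
\[
  e_t^{1-\gamma}-e_{t+1}^{1-\gamma}\geq(1-\gamma)e_t^{-\gamma}s_t^2
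  \geq s_t/C.
\]
If $e_t=0$, then $s_t=0$.  In either case, for a fixed constant $C_1$,
\begin{equation}\label{eq:length}
  \|K_{t+2}-K_{t+1}\|_\infty
  \leq C_1\big(e_t^{1-\gamma}-e_{t+1}^{1-\gamma}\big).
\end{equation}

Choose $t_0$ such that $K_{t_0}$ and $K_{t_0+1}$ are within $\rho/2$ of
$K_*$ and $C_1e_{t_0}^{1-\gamma}<\rho/2$.  Summing \eqref{eq:length}
shows, by induction, that $\|K_t-K_*\|_\infty<\rho$ for all $t\geq t_0$.
Thus \eqref{eq:length} holds for all these $t$.  The trajectory has
finite length, and its limit must be $K_*$.
\end{proof}

For $n\leq b$, an accumulation point comes from a spin-wave estimate of
Mermin--Wagner type.  Estimates in this spirit underlie \cite{Ito,MS}.

\begin{lemma}\label{l:MW}
Let $n\leq b$, and let $f$ be a positive invariant weight of class $C^2$
on a compact Lie group.  Then its trajectory has an accumulation point.
\end{lemma}
\begin{proof}
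Fix a bi-invariant Riemannian metric.  Say that $f$ has \emph{stiffness
at most} $\kappa$ if
\[
  f(e^Yx)\,f(e^{-Y}x)\geq e^{-\kappa|Y|^2}f(x)^2
\]
for all $x\in G$ and all $Y$ in the Lie algebra.  Equivalently, the
second derivative of $\log f$ along every unit-speed geodesic is at least
$-\kappa$.  By compactness, $f$ has stiffness at most some $\kappa\geq0$.

Let $M=f^{*b}$.  Then $M(x)$ is the integral of
$\prod_{j=1}^bf(z_{j-1}^{-1}z_j)$ over $z_1,\dots,z_{b-1}$, where $z_0=1$
and $z_b=x$.  Substituting $e^{\pm jY/b}z_j$ for $z_j$ gives
\[
  M(e^{\pm Y}x)=\int\prod_{j=1}^bf\big(e^{\pm Y_j}z_{j-1}^{-1}z_j\big),
  \qquad Y_j=\tfrac1b\operatorname{Ad}(z_{j-1}^{-1})Y.
\]
Since $|Y_j|=|Y|/b$, the Cauchy--Schwarz inequality shows that $M$ has
stiffness at most $\kappa/b$.  Hence $\RR f$ has stiffness at most
$n\kappa/b\leq\kappa$, and so does every $f_t$.

Let $\delta$ be the diameter of a component of $G$.  Expanding at a
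maximum point shows that $\log f_t$ oscillates by at most
$\kappa\delta^2/2$ on each component.  Expanding along a geodesic of
length one then gives $|\nabla\log f_t|\leq\kappa(\delta^2+1)/2$.  So the
functions $f_t/\|f_t\|_\infty$ are equicontinuous.  A subsequence
converges to a nonzero function, and normalizing gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
In each case $K_t\in\BB$ for $t\geq1$.  An accumulation point exists by
compactness in case~1, by assumption in case~2, and by Lemma~\ref{l:MW}
in case~3.  Apply Proposition~\ref{p:conv}.
\end{proof}

\subsection{The gap in two dimensions}

In this subsection $n=b$, and $G$ is a compact group.  Scaling Haar
measure by $s$ multiplies both $\|f\|_p^{b+1}$ and $Z(f)=f^{*(b+1)}(1)$
by $s^b$.  It changes neither $c$ nor, up to scalars, the trajectory, so
we may choose the scale freely.  Write $|A|$ for the measure of a set
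$A$.  In any scale, Young's convolution inequality reads
\begin{equation}\label{eq:young}
  \|g_1*\dots*g_b\|_q\leq\|g_1\|_p\cdots\|g_b\|_p.
\end{equation}
It implies $c\geq0$.  Fournier \cite{Fournier} showed that near equality
in Young's inequality forces the existence of a compact open subgroup.
We include a proof of the version that we need.

\begin{lemma}\label{l:subgroup}
For each $\varepsilon>0$ there is $c_0>0$, depending only on
$\varepsilon$ and $b$, with the following property.  If $f$ is a positive
semidefinite invariant weight with $c(f)<c_0$, then there are an open
subgroup $H$ and a number $\alpha>0$ such that
$\|\alpha f-\one_H\|_p<\varepsilon$ in the scale where $|H|=1$.
\end{lemma}
\begin{proof}
It suffices to consider a sequence of groups and normalized weights with
$Z(f)\to1$.  The symbol $o(1)$ refers to this sequence.

\emph{Step 1: $f$ is close to an indicator function.}  Let $\nu=f^p$, a
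probability density.  Give the set
$\Sigma=\{(x_0,\dots,x_b):x_0x_1\cdots x_b=1\}$ the product Haar measure
in any $b$ of its coordinates; the choice does not matter.  The functions
$P_j=\prod_{i\neq j}\nu(x_i)$ are probability densities on $\Sigma$.  For
$i\neq j$, H\"older's inequality gives
\[
  Z(f)=\int_\Sigma(P_0P_1\cdots P_b)^{1/(b+1)}
  \leq\Big(\int_\Sigma\sqrt{P_iP_j}\Big)^{2/(b+1)}.
\]
Hence $\|\sqrt{P_i}-\sqrt{P_j}\|_2=o(1)$, and so $\|P_i-P_j\|_1=o(1)$.

It follows that the ratio $P_0/P_1=\nu(x_1)/\nu(x_0)$ tends to $1$ in
probability under $P_1$, and therefore also under $P_2$.  Under $P_2$,
the points $x_0$ and $x_1$ are independent with density $\nu$.  By
Fubini's theorem, there are $h>0$ and $\eta=o(1)$ such that the symmetric
set $A=\{x:|\nu(x)/h-1|\leq\eta\}$ has $\nu$-mass $1-o(1)$.  Rescale Haar
measure so that $|A|=1$, and normalize $f$ again.  Then
\[
  \|f-\one_A\|_p^p\leq\|f^p-\one_A\|_1=o(1).
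\]
By \eqref{eq:young} and H\"older's inequality, $Z(\one_A)=1-o(1)$.

\emph{Step 2: $A$ is close to a coset.}  Let
$r(x)=(\one_A*\one_A)(x)=|A\cap xA|$.  This function is continuous and
symmetric, with $0\leq r\leq1=r(1)$ and $\int r=1$.  Since
$1-r(x)=\frac12|A\triangle xA|$,
\begin{equation}\label{eq:triangle}
  |r(xy)-r(x)|\leq1-r(y).
\end{equation}
We have $Z(\one_A)=\int r\cdot\one_A^{*(b-1)}$, and $\one_A^{*(b-1)}$ is
a probability density bounded by $1$.  By Markov's inequality, for some
$\eta'=o(1)$ the set $S=\{r\geq1-\eta'\}$ has $|S|\geq1-o(1)$.  As
$\int r=1$, it follows that
\[
  |S|=1+o(1)\qquad\text{and}\qquad\int_{G\setminus S}r=o(1).
\]

If $r(x)\in[\frac14,\frac34]$, then \eqref{eq:triangle} puts $r$ in
$[\frac15,\frac45]$ on all of $xS$, contradicting the last estimate.  So,
far enough along the sequence, $r$ omits $[\frac14,\frac34]$.  By
\eqref{eq:triangle} again, $H=\{r>\frac34\}$ is then an open subgroup.
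It contains $S$, and $|H\setminus S|=o(1)$.  Moreover,
\[
  \int_A|A\cap y^{-1}H|\,dy=\int_Hr=1-o(1).
\]
Thus some coset $xH$ satisfies $|A\triangle xH|=o(1)$, and
$\|f-\one_{xH}\|_p=o(1)$.

\emph{Step 3: the coset is $H$.}  For sets $U,V$, let
$J(U,V)=\int_U\int_Vf(y^{-1}z)\,dz\,dy$.  Since $f$ is positive
semidefinite, $J(A,H)^2\leq J(A,A)\,J(H,H)$.  The symmetry of $A$ gives
\[
  J(A,H)\geq|A\cap xH|\int_{xH}f=1-o(1),\qquad
  J(A,A)=\int fr\leq\|f\|_p\|r\|_q\leq1.
\]
Also $J(H,H)=|H|\int_Hf$.  Therefore $\int_Hf\geq1-o(1)$, which forces
$xH=H$.  A last rescaling by $1+o(1)$ makes $|H|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Take $H$ from Lemma~\ref{l:subgroup}, with $|H|=1$.  All constants in
this proof depend only on $b$.  Call a function \emph{$\rho$-close} if a
positive multiple of it equals $\one_H+h$ with $\|h\|_q\leq\rho$.  Let
$u_t=f_t^{1/b}$.  Since $u_1$ is a multiple of $f^{*b}$ and
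$\one_H*\one_H=\one_H$, inequality \eqref{eq:young} shows that $u_1$ is
$C\varepsilon$-close.

Suppose that $u_t$ is $\rho$-close, with $\rho$ small.  Write
\[
  (\one_H+h)^b=\one_H+k+l,\qquad
  k=\big((1+h)^b-1\big)\one_H,\qquad l=h^b\one_{G\setminus H}.
\]
Because $|H|=1$ and $bp=q$, we have $\|k\|_p\leq C\rho$ and
$\|l\|_p\leq\rho^b\leq\rho^2$.  As $k$ is supported in $H$, we have
$\one_H*k=k*\one_H=(\int k)\one_H$.  Expanding and applying
\eqref{eq:young} gives
\[
  \Big\|(\one_H+k+l)^{*b}-\Big(1+b\int k\Big)\one_H\Big\|_q\leq C\rho^2.
\]
Since $|\int k|\leq C\rho$, the function $u_{t+1}$ is $C\rho^2$-close.
If $\varepsilon$ is small enough in terms of $b$, it follows that
$u_t\to\one_H$ in $L^q$.  Hence $f_t\to\one_H$ in $L^p$.  Finally,
$c(\one_H)=0$ by direct calculation.
\end{proof}

\subsection{The critical XY model}

In this subsection $n>b$ and $G=\bR/2\pi\ZZ$.  Let $\CC$ be the set of
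invariant weights whose Fourier coefficients form a positive, summable,
log-concave sequence.  A convolution of summable positive log-concave
sequences is log-concave, and the same holds for sequences supported on
half-lines \cite{KeilsonGerber}.  The series step raises Fourier
coefficients to the power $b$, and the parallel step convolves them.
Hence $\RR\CC\subseteq\CC$.  For $\beta>0$, the weight
$e^{\beta\cos\theta}$ lies in $\CC$, because its coefficients are the
convolution of $((\beta/2)^k/k!)_{k\geq0}$ with its reflection.

For $f\in\CC$, let $\lambda_k=\hat f(k)/\hat f(0)$, and let
\[
  W(f)=\sum_{k\in\ZZ}\lambda_k=\|f\|_\infty/\|f\|_1.
\]

\begin{lemma}\label{l:xy}
Every $f\in\CC$ satisfies
\begin{equation}\label{eq:W}
  -\log W(f)\ \leq\ c(f)\ \leq\ \log(b+1)-\frac{n-b}{n+1}\log W(f).
\end{equation}
A sequence of normalized weights in $\CC$ with $W$ bounded has an
accumulation point, and all its accumulation points are real analytic.
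If instead $W\to\infty$, then $f/\|f\|_1$ tends weakly to the point mass
at $0$.
\end{lemma}
\begin{proof}
Scale $f$ so that $\|f\|_1=1$.  By symmetry and log-concavity,
$\lambda_k$ is nonincreasing for $k\geq0$, and
$\lambda_{jk}\leq\lambda_k^j$ for $j\geq0$.  The lower bound in
\eqref{eq:W} follows from $\|f\|_p\geq1$ and $Z(f)\leq W$.  For the upper
bound, we have $\|f\|_p\leq W^{1/(n+1)}$.  Also, since $f\geq0$,
\[
  Z(f)=\sum_k\lambda_k^{b+1}\geq\sum_k\lambda_{(b+1)k}
  =\frac1{b+1}\sum_{j=0}^bf\Big(\frac{2\pi j}{b+1}\Big)\geq\frac W{b+1}.
\]

For $k\geq1$ and all $j$, we have
$\lambda_j\leq\lambda_k^{\lfloor|j|/k\rfloor}$.  Suppose that
$W\leq W_0$, and take $k=\lceil W_0\rceil$.  Then
$\lambda_k\leq W_0/(2k+1)\leq\frac12$, so the coefficients decay
exponentially, uniformly along the sequence.  This proves the second
assertion.  The same bound on $\lambda_j$ gives
$W\leq2k/(1-\lambda_k)$ for every $k\geq1$.  So $W\to\infty$ forces
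$\lambda_k\to1$ for every $k$, which proves the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:xy}]
Let $f_t^\beta$ be the trajectory of $e^{\beta\cos\theta}$.  It is
constant for $\beta=0$, so let $\beta>0$.  If the nonincreasing sequence
$c(f_t^\beta)$ is bounded, then the trajectory converges, by
Lemma~\ref{l:xy} and Proposition~\ref{p:conv}.  Otherwise
$W(f_t^\beta)\to\infty$ by \eqref{eq:W}, and the trajectory concentrates
at $0$.

Let $I$ be the set of $\beta\geq0$ for which $f_t^\beta\to1$.  If
$\int h=0$, then $(1+h)^{*b}=1+h^{*b}$.  So the constant weight attracts
a neighborhood of itself, and $I$ is open in $[0,\infty)$.  Since
$c(1)=0$, monotonicity gives
\begin{equation}\label{eq:closed}
  c(f_t^\beta)\geq0\quad\text{for all }t\geq0
\end{equation}
whenever $\beta\in I$.  By continuity, \eqref{eq:closed} also holds on
the closure of $I$.  As $W(e^{\beta\cos\theta})\to\infty$ when
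$\beta\to\infty$, inequality \eqref{eq:W} shows that $I$ is bounded.

Let $\beta_c>0$ be the least nonnegative number outside $I$.  It
satisfies \eqref{eq:closed}, so $f_t^{\beta_c}$ converges to a
real-analytic fixed point $f_*$.  This fixed point is not constant,
because $\beta_c\notin I$.  Its coefficients $\lambda_k$ are nonnegative
and nonincreasing for $k\geq0$, so $\lambda_1(f_*)>0$.

It remains to treat $\beta>\beta_c$.  Start from one edge, and replace
every edge by $n$ parallel paths of length $b$, repeating this $t$ times.
The number $\lambda_1(f_t^\beta)$ is the expectation of
$\cos(\theta_x-\theta_y)$ in the XY model on the resulting graph, where
$x,y$ are the ends of the original edge.  By Ginibre's inequality
\cite{Ginibre}, this expectation is nondecreasing in $\beta$ on any
finite graph.  Hence $\liminf_t\lambda_1(f_t^\beta)\geq\lambda_1(f_*)>0$,
and $\beta\notin I$.
\end{proof}

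\section{Examples}\label{s:ex}

\subsection{Values of the $c$-function}

On a product of spin spaces, $\RR(K\otimes K')=\RR K\otimes\RR K'$ and
$c(K\otimes K')=c(K)+c(K')$.  In this subsection $b=n=2$.

\begin{example}\label{ex:values}
The critical Ising weight on $\ZZ/2\ZZ$ is $(1,s^2)$, where $s>0$ and
$s^3+s^2+s=1$.  The critical three-state Potts weight on $\ZZ/3\ZZ$ is
$(1,\frac14,\frac14)$.  Formula \eqref{eq:c} also makes sense for a
Gaussian on $\bR$, with Lebesgue measure and $Z(f)=f^{*3}(0)$.  The three
values are
\begin{gather*}
  c_{\rm Ising}=\log\frac{(1+s^3)^2}{1+3s^4}\approx0.0653,\qquad
  c_{\rm Potts}=\log\frac{10}9\approx0.1054,\\
  c_{\rm Gauss}=\log\frac2{\sqrt3}\approx0.1438.
\end{gather*}
In units of $c_{\rm Gauss}$, the first two are about $0.45$ and $0.73$.
The central charges of the corresponding planar models are $\frac12$ and
$\frac45$.  We offer this only as a numerical comparison.
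\end{example}

\begin{example}
Both fixed points pull back to $\ZZ/6\ZZ$ without changing $c$.  Since
$c_{\rm Ising}<c_{\rm Potts}$, no trajectory that starts sufficiently
near the Ising fixed point can converge to the Potts fixed point.  This
holds for all symmetric perturbations, including those that break the
$\ZZ/6\ZZ$ invariance.
\end{example}

\subsection{Limitations of the method}

The condition $K(x,y)=K(y,x)$ cannot be dropped.  The mechanism in the
next example is familiar from chiral clock models \cite{Huse}.

\begin{example}
Let $f_*$ be the critical fixed point of Theorem~\ref{t:xy}.  Its
translates $f_*(\theta-\alpha)$ are distinct, since $\lambda_1(f_*)>0$.
The recursion sends $f_*(\theta-\alpha)$ to $f_*(\theta-b\alpha)$.  On
this circle of kernels it has infinitely many cycles and topological
entropy $\log b$.
\end{example}

The proofs also use the shape of the diamond cell, and some restriction
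on the cell is necessary by \cite{MBK}.  They say nothing about exact
renormalization maps on $\ZZ^d$ or about random couplings.  For
continuous spins, Theorem~\ref{t:c} excludes recurrence in full
generality, but we have described trajectories without accumulation
points only for the class $\CC$.  In particular, we do not prove the
analogue of Theorem~\ref{t:xy} for $O(N)$ models with $N\geq3$, which
would need a substitute for Lemma~\ref{l:xy}.  We also do not know
whether the best constant $c_0$ in Theorem~\ref{t:gap} is the value of
$c$ at the Ising fixed point.

\begin{thebibliography}{99}
\small

\bibitem{AMA} P.-A. Absil, R. Mahony, and B. Andrews, \emph{Convergence
of the iterates of descent methods for analytic cost functions}, SIAM J.
Optim. \textbf{16} (2005), 531--547.

\bibitem{Apenko} S.~M. Apenko, \emph{Information theory and
renormalization group flows}, arXiv:0910.2097.

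\bibitem{BenyOsborne} C. B\'eny and T.~J. Osborne, \emph{Information
geometric approach to the renormalisation group}, arXiv:1206.7004.

\bibitem{BO} A.~N. Berker and S. Ostlund, \emph{Renormalisation-group
calculations of finite systems: order parameter and specific heat for
epitaxial ordering}, J. Phys. C \textbf{12} (1979), 4961--4975.

\bibitem{BLR} P. Bleher, M. Lyubich, and R. Roeder, \emph{Lee--Yang zeros
for the DHL and 2D rational dynamics, I}, J. Math. Pures Appl.
\textbf{107} (2017), 491--590.

\bibitem{BZ} P.~M. Bleher and E. \v{Z}alys, \emph{Existence of long-range
order in the Migdal recursion equations}, Comm. Math. Phys. \textbf{67}
(1979), 17--42.

\bibitem{Boyd} D.~W. Boyd, \emph{The power method for $\ell^p$ norms},
Linear Algebra Appl. \textbf{9} (1974), 95--101.

\bibitem{DDI} B. Derrida, L. De Seze, and C. Itzykson, \emph{Fractal
structure of zeros in hierarchical models}, J. Stat. Phys. \textbf{33}
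(1983), 559--569.

\bibitem{DEE} B. Derrida, J.-P. Eckmann, and A. Erzan,
\emph{Renormalisation groups with periodic and aperiodic orbits}, J.
Phys. A \textbf{16} (1983), 893--906.

\bibitem{DM} J. De Simoi and S. Marmi, \emph{Potts models on hierarchical
lattices and renormalization group dynamics}, J. Phys. A \textbf{42}
(2009), 095001.

\bibitem{Fournier} J.~J.~F. Fournier, \emph{Sharpness in Young's
inequality for convolution}, Pacific J. Math. \textbf{72} (1977),
383--397.

\bibitem{Ginibre} J. Ginibre, \emph{General formulation of Griffiths'
inequalities}, Comm. Math. Phys. \textbf{16} (1970), 310--328.

\bibitem{HKLM} P.~E. Haagensen, Yu. Kubyshin, J.~I. Latorre, and E.
Moreno, \emph{Gradient flows from an approximation to the exact
renormalization group}, arXiv:hep-th/9310032.

\bibitem{Huse} D.~A. Huse, \emph{Simple three-state model with infinitely
many phases}, Phys. Rev. B \textbf{24} (1981), 5180--5194.

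\bibitem{Ito} K.~R. Ito, \emph{Permanent quark confinement in
four-dimensional hierarchical lattice gauge theories of Migdal--Kadanoff
type}, Phys. Rev. Lett. \textbf{55} (1985), 558--561.

\bibitem{JNRS} M. Journ\'ee, Yu. Nesterov, P. Richt\'arik, and R.
Sepulchre, \emph{Generalized power method for sparse principal component
analysis}, J. Mach. Learn. Res. \textbf{11} (2010), 517--553.

\bibitem{Kadanoff} L.~P. Kadanoff, \emph{Notes on Migdal's recursion
formulas}, Ann. Physics \textbf{100} (1976), 359--394.

\bibitem{KG} M. Kaufman and R.~B. Griffiths, \emph{Exactly soluble Ising
models on hierarchical lattices}, Phys. Rev. B \textbf{24} (1981),
496--498.

\bibitem{KeilsonGerber} J. Keilson and H. Gerber, \emph{Some results for
discrete unimodality}, J. Amer. Statist. Assoc. \textbf{66} (1971),
386--389.

\bibitem{Loj} S. \L{}ojasiewicz, \emph{Ensembles semi-analytiques}, IHES
notes, 1965.

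\bibitem{MBK} S.~R. McKay, A.~N. Berker, and S. Kirkpatrick,
\emph{Spin-glass behavior in frustrated Ising models with chaotic
renormalization-group trajectories}, Phys. Rev. Lett. \textbf{48} (1982),
767--770.

\bibitem{Migdal} A.~A. Migdal, \emph{Phase transitions in gauge and
spin-lattice systems}, Sov. Phys. JETP \textbf{42} (1975), 743--746.

\bibitem{MN} A. Morozov and A.~J. Niemi, \emph{Can renormalization group
flow end in a Big Mess?}, arXiv:hep-th/0304178.

\bibitem{MS} V.~F. M\"uller and J. Schiemann, \emph{Convergence of
Migdal--Kadanoff iterations: a simple and general proof}, Lett. Math.
Phys. \textbf{15} (1988), 289--295.

\bibitem{TraceIdeals} B. Simon, \emph{Trace Ideals and Their
Applications}, second edition, American Mathematical Society, 2005.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear
evolution equations, with applications to geometric problems}, Ann. of
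Math. \textbf{118} (1983), 525--571.

\bibitem{Uschmajew} A. Uschmajew, \emph{A new convergence proof for the
higher-order power method and generalizations}, Pac. J. Optim.
\textbf{11} (2015), 309--321.

\bibitem{WZ} D.~J. Wallace and R.~K.~P. Zia, \emph{Gradient properties of
the renormalisation group equations in multicomponent systems}, Ann.
Physics \textbf{92} (1975), 142--163.

\bibitem{Wilson} K.~G. Wilson, \emph{Renormalization group and strong
interactions}, Phys. Rev. D \textbf{3} (1971), 1818--1846.

\bibitem{Zam} A.~B. Zamolodchikov, \emph{``Irreversibility'' of the flux
of the renormalization group in a 2D field theory}, JETP Lett.
\textbf{43} (1986), 730--732.

\bibitem{Zumbach} G. Zumbach, \emph{The renormalization group in the
local potential approximation and its applications to the $O(n)$ model},
Nuclear Phys. B \textbf{413} (1994), 754--770.

\end{thebibliography}
\end{document}
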